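\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\fB{{\mathfrak B}}
\def\cS{{\mathcal S}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\vec#1{\mathbf{#1}}
\def\fl#1{\lfloor#1\rfloor}
\def\rf#1{\lceil#1\rceil}

\begin{document}

\title[Markoff--Hurwitz and Dwork Hypersurfaces]{Integer Points on
Generalised Markoff--Hurwitz and Dwork Hypersurfaces: Many Variables
and Distant Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count integer points with nonzero coordinates on
$$
f_1(x_1)+\ldots+f_n(x_n)=ax_1^{k_1}\ldots x_n^{k_n}
$$
in a hypercube of side $h$, for positive exponents $k_i$. For polynomials
$f_i$ of degree at most $d$ we prove the bound $O(h^{d+\eps})$ in every
hypercube. The exponent is independent of $n$, while that of Chang and
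Shparlinski is $n-O(\log n)$. For quadratic $f_i$ we obtain the optimal
exponent $1$, and for the Markoff--Hurwitz hypersurface we find the exact
maximal order, which is a power of $\log h$. For any degree, and so for the
Dwork hypersurface, we prove the bound $O(h^{\rf{n/2}+\eps})$ in every
hypercube whose distance from the origin exceeds a fixed power of $h$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Diophantine geometry is to bound the number of integer
points of a hypersurface in a hypercube
\begin{equation}
\label{eq:box}
\fB=[u_1+1,u_1+h]\times\ldots\times[u_n+1,u_n+h],
\end{equation}
where $u_1,\ldots,u_n$ and $h\ge2$ are integers. Under mild geometric
conditions the determinant method gives $O(h^{n-2+\eps})$,
see~\cite{BHBS,Salb,Verm}. For certain hypersurfaces, and hypercubes at the
origin, Marmon~\cite{Mar} obtains a saving that tends to $4$ as $n$ grows.

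We consider the hypersurfaces
\begin{equation}
\label{eq:main}
f_1(x_1)+\ldots+f_n(x_n)=ax_1^{k_1}\ldots x_n^{k_n},
\end{equation}
where $n\ge2$, $f_i\in\Z[X]$, $a$ is a nonzero integer and $k_1,\ldots,k_n$
are positive integers. When all $k_i=1$, the choice $f_i=X^2$ gives the
\emph{Markoff--Hurwitz hypersurface}, and $f_i=X^n$ gives the
\emph{Dwork hypersurface}. Let $N^*(\fB)$ be the number of integer solutions
to~\eqref{eq:main} in $\fB$ with $x_1\ldots x_n\ne0$.

Suppose that $\deg f_i\le d$ and that the $k_i$ are odd.
Shparlinski~\cite{Shp} obtained the bound $O(h^{n-4+\eps})$ for large $n$.
Chang and Shparlinski~\cite[Theorem~1]{ChSh} then proved that
\begin{equation}
\label{eq:ChSh}
N^*(\fB)\ll h^{n-4r/9}
\end{equation}
for a fixed integer $r\ge1$, provided that
$\max_i|u_i|\le\exp(C(r)h^{4/9})$ and
$$
n>(d+1)(d+2)2^r\max\{2r,3r-9/2\}+2.
$$
The saving here is of order $\log n$. For large degrees, which include the
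Dwork case, \cite[Theorem~2]{ChSh} gives a saving of order $n^{1/3}$ when
$\max_i|u_i|\le\exp(Ch^{1/3})$. An exponent independent of $n$, namely
$d(d+1)/2+o(1)$, is obtained in~\cite[Theorem~3]{ChSh} in the special case
$f_1=\ldots=f_n=X^d$, $u_1=\ldots=u_n$.

Throughout, $\eps>0$ is arbitrary and $K=k_1+\ldots+k_n$. The notations
$A\ll B$ and $A=O(B)$ both mean $|A|\le cB$. Unless we say otherwise, the
constants in our results depend only on $n$, $d$, $K$ and $\eps$. They never
depend on $\fB$.

Our first result replaces the exponent in~\eqref{eq:ChSh} by $d+\eps$. It
also removes the conditions on $n$, on the parity of the $k_i$ and on the
position of $\fB$. It uses only the growth condition
\begin{equation}
\label{eq:growth}
|f_i(x)-f_i(0)|\le H|x|^d,\qquad x\in\Z,\quad i=1,\ldots,n,
\end{equation}
where $d\ge1$ and $H\ge1$ are integers. Fixed polynomials of degree at most
$d$ satisfy this with a fixed $H$.

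\begin{thm}
\label{thm:degree}
Let $f_1,\ldots,f_n:\Z\to\Z$ be any functions
satisfying~\eqref{eq:growth}. Then for every hypercube~\eqref{eq:box},
$$
N^*(\fB)\ll Hh^{d+\eps}.
$$
\end{thm}

The proof is elementary. As in~\cite[Theorem~3]{ChSh}, we count the values
of a product and apply a divisor bound. The new step is to fix the $d$
largest variables first. In the class~\eqref{eq:growth} the exponent $d$ is
best possible for all $n\ge2d$, see Section~\ref{sec:comm}.

Theorem~\ref{thm:degree} says nothing about the Dwork hypersurface, where
$d=n$. A geometric argument gives a square-root bound in every degree, once
the hypercube is far enough from the origin.

\begin{thm}
\label{thm:far}
There is a constant $C=C(n,d,K)$ with the following property. Let
$f_1,\ldots,f_n\in\Z[X]$ have degrees at most $d$ and
satisfy~\eqref{eq:growth}. If $\max_i|u_i|\ge Hh^C$, then
$$
N^*(\fB)\ll h^{\rf{n/2}+\eps}.
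$$
If $\min_i|u_i|\ge h^C$, then $N^*(\fB)\ll h^{\rf{n/2}}$, whatever the value
of $H$.
\end{thm}

In the proof we treat $(u_1,\ldots,u_n)$ as a point on a variety of small
height, an idea due to Chang~\cite{Chang}; see also~\cite{BGKS}. For a
distant hypercube this variety has positive dimension. The solutions then
satisfy an identity between functions on it, and the main step,
Lemma~\ref{lem:dim}, bounds the dimension of the set where such an identity
can hold.

For quadratic polynomials we obtain the optimal exponent in every hypercube.

\begin{thm}
\label{thm:quad}
Let $f_1,\ldots,f_n\in\Z[X]$ have degrees at most $2$. Then for every
hypercube~\eqref{eq:box},
$$
N^*(\fB)\ll h^{1+\eps},
$$
where the constant may also depend on $f_1,\ldots,f_n$.
\end{thm}

Finally, let $n\ge3$ and $a\ge1$, and consider the Markoff--Hurwitz equation
\begin{equation}
\label{eq:MH}
x_1^2+\ldots+x_n^2=ax_1\ldots x_n.
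\end{equation}
Let $M(T)$ count its solutions in positive integers not exceeding $T$. If a
positive solution exists, then
\begin{equation}
\label{eq:GMR}
M(T)\sim c(n,a)(\log T)^{\beta},\qquad T\to\infty,
\end{equation}
with $c(n,a)>0$, where $\beta=\beta(n)$ is the exponent of
Baragar~\cite{Bar}. This is due to Zagier~\cite{Zag} for $n=3$, where
$\beta=2$, and to Gamburd, Magee and Ronan~\cite{GMR} in general. We show
that moving the hypercube cannot increase this order of magnitude.

\begin{thm}
\label{thm:MH}
Suppose that~\eqref{eq:MH} has a nonzero integer solution. Then
$$
\max_{\fB}N^*(\fB)\asymp(\log h)^{\beta},\qquad h\to\infty,
$$
where the maximum is over all hypercubes~\eqref{eq:box} of side $h$, and
the constants depend on $n$ and $a$.
\end{thm}

\section{Products in Short Intervals}

The following divisor bound is of the type proved by
Chang~\cite[Proposition~3]{Chang}. Over the integers it has a short direct
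proof.

\begin{lem}
\label{lem:div}
For $n\ge1$, any hypercube~\eqref{eq:box} and any integer $z\ne0$, the
equation $x_1^{k_1}\ldots x_n^{k_n}=z$ has $O(h^\eps)$ integer solutions
in $\fB$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $X$ be the largest
absolute value of a coordinate of a solution, attained, say, in the first
coordinate. Then $|z|\le X^K$. If $X\le(2h)^{(K+1)^2}$, the classical bound
for the divisor function gives the result.

Otherwise $|x_1|\ge X/2$ for all solutions. Suppose that $x_1$ takes
distinct values $y_0,\ldots,y_K$. Each divides $z$, and
$\gcd(y_i,y_j)\le h$ for $i\ne j$. Hence
$$
|z|\ge\operatorname{lcm}(y_0,\ldots,y_K)
\ge\frac{|y_0\ldots y_K|}{\prod_{i<j}\gcd(y_i,y_j)}
\ge\frac{(X/2)^{K+1}}{h^{K(K+1)/2}}>X^K,
$$
which is impossible. So $x_1$ takes at most $K$ values, and we apply the
induction hypothesis for each of them.
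\end{proof}

\section{Constant Coordinates on Varieties of Small Height}

We need a standard height estimate. No explicit exponent is required, so we
derive it from quantifier elimination.

\begin{lem}
\label{lem:height}
Let $V\subseteq\C^n$ be the common zero set of a family of polynomials in
$\Z[U_1,\ldots,U_n]$ of degree at most $K$, with coefficients of absolute
value at most $A$, where $A\ge2$. If an irreducible component of $V$ lies in
a hyperplane $U_i=\vartheta$, then $|\vartheta|\le A^{c}$, where $c=c(n,K)$.
\end{lem}

\begin{proof}
Put $L=\binom{n+K}{n}$. Keeping a maximal linearly independent subfamily and
adding zero polynomials, we may assume that there are exactly $L$
polynomials. Their coefficients form a vector $\vec c\in\Z^{L^2}$.

For any real vector $\vec c$, let $V_{\vec c}\subseteq\C^n$ be the
corresponding zero set. Let $T_{\vec c}$ be the set of numbers $|v_i|$,
where $\vec v$ runs over the points of $V_{\vec c}$ having a Euclidean
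neighbourhood in $V_{\vec c}$ on which $U_i$ is constant. For such a point,
$U_i$ is constant on every irreducible component through $\vec v$. Hence
$T_{\vec c}$ is finite. For our vector $\vec c$ it contains $|\vartheta|$,
as we see by taking a point of the given component that lies on no other.

By the Tarski--Seidenberg theorem, the condition $t\in T_{\vec c}$ is a
Boolean combination of sign conditions on finitely many integer polynomials
$p_j(\vec c,t)$, which depend only on $n$, $K$ and $i$. Every
$t\in T_{\vec c}$ is a root of some $p_j(\vec c,\cdot)$ that is not the zero
polynomial. Otherwise all signs would be constant near $t$, and $T_{\vec c}$
would contain an interval. Thus $|\vartheta|$ is a root of a nonzero
polynomial with integer coefficients of size $A^{O(1)}$, and the result
follows.
\end{proof}

\section{Varieties on which a Product is a Sum}

Let $R$ be a $\C$-algebra which is an integral domain, and let
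$w_1,\ldots,w_n\in R$. Put
$$
B=\{i~:~w_i\notin\C\}.
$$
For $\xi\in\C^n$ and $I\subseteq\{1,\ldots,n\}$ we write
$$
\xi_I=(\xi_i)_{i\in I},\qquad
\Pi_I(\xi_I)=\prod_{i\in I}(w_i+\xi_i)^{k_i}\in R,
$$
and we omit $I$ when it is the full index set. Each $\Pi_I$ is a polynomial
map into a finite-dimensional subspace $E_I$ of $R$. For $Y\subseteq\C^n$,
let $Y_I$ be the Zariski closure of $\{\xi_I:\xi\in Y\}$.

\begin{lem}
\label{lem:finite}
Let $I$ be a nonempty subset of $B$. Then the map $\C^I\to\PP(E_I)$ sending
$\xi_I$ to the class of $\Pi_I(\xi_I)$ has finite fibres.
\end{lem}

\begin{proof}
The product $\prod_{i\in I}(s_iw_i+t_i)^{k_i}$ is nonzero whenever all
$(s_i,t_i)\in\C^2$ are nonzero, because $w_i\notin\C$ and $R$ is a domain.
So the map extends to a morphism $(\PP^1)^I\to\PP(E_I)$. The pull-back of
$\mathcal O(1)$ has multidegree $(k_i)_{i\in I}$, and so is ample. Therefore
no curve is mapped to a point.
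\end{proof}

\begin{lem}
\label{lem:dim}
Let $g_1,\ldots,g_n\in R[X]$. Let $Y\subseteq\C^n$ be an irreducible variety
on which $\Pi$ is not identically zero and
\begin{equation}
\label{eq:identity}
\Pi(\xi)=g_1(\xi_1)+\ldots+g_n(\xi_n).
\end{equation}
Then $\dim Y_B\le\rf{n/2}$.
\end{lem}

\begin{proof}
Suppose that $\dim Y_B>\rf{n/2}$. Choose $I\subseteq B$ with $\#I=\fl{n/2}$,
and let $J$ be its complement in $\{1,\ldots,n\}$. Then
\begin{equation}
\label{eq:dims}
\dim Y\ge\dim Y_B>\#J\ge\#I.
\end{equation}

By Lemma~\ref{lem:finite}, the map $\Pi_I$ has finite fibres. As the
characteristic is zero, there is a dense Zariski open set
$\Omega\subseteq Y_I$ of smooth points $\alpha$ at which the differential
$d_\alpha\Pi_I$ is injective on the tangent space $T_\alpha Y_I$. The set
$$
Y^\circ=\{\xi\in Y~:~\xi_I\in\Omega,\ \Pi(\xi)\ne0\}
$$
is open and dense in $Y$. Its projection to $\C^B$ is constructible, of
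dimension greater than $\#I$. So we can fix $\alpha\in\Omega$ such that
$\xi_{B\cap J}$ takes infinitely many values on the fibre
$$
Y^\circ_\alpha=\{\xi\in Y^\circ~:~\xi_I=\alpha\}.
$$
On this fibre $\Pi_J$ is a nonzero complex multiple of $\Pi_{B\cap J}$, the
multiple depending on the point. By Lemma~\ref{lem:finite}, the values of
$\Pi_J$ on $Y^\circ_\alpha$ form an infinite subset of $E_J$. This subset is
constructible, so it contains all but finitely many points of an affine
curve. In particular, it is unbounded.

We now show that it is bounded. Let $\xi\in Y^\circ_\alpha$.
By~\eqref{eq:dims}, the Zariski tangent space $T_\xi Y$ contains a unit
vector $v$ with $v_J=0$. Then $v_I$ is a unit vector in $T_\alpha Y_I$.
Differentiating~\eqref{eq:identity} along $v$ gives
\begin{equation}
\label{eq:diff}
\Pi_J(\xi_J)\cdot d_\alpha\Pi_I(v_I)=\sum_{i\in I}g_i'(\alpha_i)v_i.
\end{equation}
Fix a norm on the vector space $R$. Since $\alpha$ is fixed, the right hand
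side of~\eqref{eq:diff} is bounded independently of $\xi$. Since
$\alpha\in\Omega$, the norm of $d_\alpha\Pi_I(v_I)$ is bounded away from
zero. Finally, as $R$ is a domain, compactness of the unit spheres of $E_J$
and $E_I$ gives a constant $c>0$ with
$$
\|pq\|\ge c\|p\|\,\|q\|,\qquad p\in E_J,\ q\in E_I.
$$
Thus~\eqref{eq:diff} shows that $\Pi_J$ is bounded on $Y^\circ_\alpha$,
which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}

We may assume that $n>d$. At the cost of a factor $n!$, and after
relabelling, it is enough to count the solutions with
$$
|x_1|\ge\ldots\ge|x_n|\ge1.
$$
Fix $x_1,\ldots,x_d$, in at most $h^d$ ways, and put
$$
m=a\prod_{i\le d}x_i^{k_i},\qquad
b=\sum_{i\le d}f_i(x_i)+\sum_{i>d}f_i(0).
$$
Then $|m|\ge|x_d|^d$. By~\eqref{eq:main} and~\eqref{eq:growth}, the nonzero
integer $z=\prod_{i>d}x_i^{k_i}$ satisfies
\begin{equation}
\label{eq:z}
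|mz-b|\le H\sum_{i>d}|x_i|^d\le nH|m|.
\end{equation}
So $z$ takes at most $2nH+1$ values. By Lemma~\ref{lem:div}, each value
arises from $O(h^\eps)$ tuples $(x_{d+1},\ldots,x_n)$. This proves the
theorem.

\section{Proof of Theorem~\ref{thm:far}}

Write $P(\vec x)=x_1^{k_1}\ldots x_n^{k_n}$ and $\vec u=(u_1,\ldots,u_n)$.
Let $\cS$ be the set of $\xi\in\{1,\ldots,h\}^n$ for which $\vec u+\xi$ is
counted by $N^*(\fB)$. We may assume that $\cS$ is nonempty.

Consider the monomials $\xi_i^j$, with $1\le i\le n$ and $0\le j\le d$, as
functions on $\cS$. Choose among them a basis $\varphi_1,\ldots,\varphi_s$
of their span, so that $s\le nd+1$. Choose $\eta_1,\ldots,\eta_s\in\cS$ with
$D=\det(\varphi_l(\eta_j))\ne0$, and define
$$
\Phi(\vec U,\xi)=\det\begin{pmatrix}
\varphi_1(\eta_1)&\ldots&\varphi_s(\eta_1)&P(\vec U+\eta_1)\\
\vdots&&\vdots&\vdots\\
\varphi_1(\eta_s)&\ldots&\varphi_s(\eta_s)&P(\vec U+\eta_s)\\
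\varphi_1(\xi)&\ldots&\varphi_s(\xi)&P(\vec U+\xi)
\end{pmatrix}.
$$
Expansion along the last row gives
\begin{equation}
\label{eq:Phi}
\Phi(\vec U,\xi)=D\,P(\vec U+\xi)-\sum_{l=1}^sc_l(\vec U)\varphi_l(\xi),
\qquad c_l\in\Z[\vec U].
\end{equation}

For $\xi\in\cS$, the polynomial $\Phi(\vec U,\xi)\in\Z[\vec U]$ has degree
at most $K$ and coefficients of size $h^{O(1)}$. This bound involves neither
$\vec u$, nor $a$, nor the coefficients of the $f_i$. Let $V\subseteq\C^n$
be the common zero set of these polynomials. On $\cS$ we have
$$
P(\vec u+\xi)=a^{-1}\sum_{i=1}^nf_i(u_i+\xi_i),
$$
which is a linear combination of $\varphi_1,\ldots,\varphi_s$. Hence
$\vec u\in V$.

Let $W$ be an irreducible component of $V$ through $\vec u$. Let $R=\C[W]$
be its coordinate ring, let $w_i$ be the image of $U_i$ in $R$, and put
$B=\{i:w_i\notin\C\}$. By Lemma~\ref{lem:height}, there is
$C_0=C_0(n,d,K)\ge1$ such that
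\begin{equation}
\label{eq:near}
|u_i|\le h^{C_0},\qquad i\notin B.
\end{equation}
For $C>C_0$, either hypothesis of the theorem makes $B$ nonempty.

The set $\cS$ lies in the variety
$$
Z=\{\xi\in\C^n~:~\Phi(\vec v,\xi)=0\text{ for all }\vec v\in W\}.
$$
This is defined by equations of degree at most $\max\{d,K\}$. By the
B\'ezout inequality, the degrees of its irreducible components have sum
$O(1)$. Let $Y$ be a component containing a point $\xi\in\cS$.
By~\eqref{eq:Phi}, an identity of the form~\eqref{eq:identity} holds on $Y$.
Also $\Pi(\xi)\ne0$, since this function on $W$ takes the nonzero value
$P(\vec u+\xi)$ at $\vec u$. So Lemma~\ref{lem:dim} gives
$\dim Y_B\le\rf{n/2}$.

Linear projection does not increase the degree, so $\deg Y_B\ll1$. An
irreducible affine variety of dimension $r$ and degree $\delta$ has at most
$\delta h^r$ points with coordinates in $\{1,\ldots,h\}$; this follows by
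induction on $r$, slicing along a nonconstant coordinate. Therefore
\begin{equation}
\label{eq:proj}
\#\{\xi_B~:~\xi\in\cS\}\ll h^{\rf{n/2}}.
\end{equation}

If $B=\{1,\ldots,n\}$, then~\eqref{eq:proj} bounds $N^*(\fB)$ itself.
By~\eqref{eq:near}, this is the case when $\min_i|u_i|\ge h^C$, which proves
the second assertion.

Now suppose that $\max_i|u_i|\ge Hh^C$ and $B\ne\{1,\ldots,n\}$. Fix the
variables $x_i$, $i\in B$, and put $m=a\prod_{i\in B}x_i^{k_i}$. The maximum
of $|u_i|$ is attained in $B$. So, for sufficiently large $C$,
$$
|m|\ge Hh^C-h\ge H(2h^{C_0})^d\ge H|x_i|^d,\qquad i\notin B.
$$
Arguing as in~\eqref{eq:z}, we see that $\prod_{i\notin B}x_i^{k_i}$ takes
at most $2n+1$ values. By Lemma~\ref{lem:div}, there are $O(h^\eps)$ choices
for the remaining variables. Together with~\eqref{eq:proj}, this proves the
first assertion.

\section{Proof of Theorem~\ref{thm:quad}}

After relabelling, it is enough to count the solutions with
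$|x_1|=\max_i|x_i|$. Let $F(\vec x)$ be the left hand side
of~\eqref{eq:main} and put $z=x_2^{k_2}\ldots x_n^{k_n}$. For these
solutions $F(\vec x)\ll x_1^2$. If $k_1\ge2$, then $z\ll1$, and there are
$O(h)$ solutions.

Let $k_1=1$, so that $az=F(\vec x)/x_1$. We claim that $z$ takes $O(h)$
values. If one of our solutions has $|x_1|\le2h$, then all have
$|x_1|\le3h$, and so $z\ll h$. Otherwise fix one of them, with
$|x_1|=X>2h$. Every real point $\vec y\in\fB$ then has $|y_1|\ge X/2$ and
$\max_i|y_i|\le2X$. Hence $F(\vec y)/y_1$ has bounded gradient on $\fB$, and
the claim follows.

By Lemma~\ref{lem:div}, there are $O(h^{1+\eps})$ possible tuples
$(x_2,\ldots,x_n)$. Each gives at most two values of $x_1$, unless the
polynomial $f_1(T)-azT$ is constant. This happens for at most one $z$, which
contributes $O(h^\eps)$ tuples and at most $h$ values of $x_1$ for each. The
result follows.

\section{Proof of Theorem~\ref{thm:MH}}

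Here the constants may depend on $n$ and $a$. A nonzero solution
to~\eqref{eq:MH} has no zero coordinate, and taking absolute values gives a
positive solution. So the lower bound follows from~\eqref{eq:GMR} with
$\fB=[1,h]^n$.

For the upper bound we separate the $2^n$ sign patterns.
By~\eqref{eq:GMR}, it then suffices to prove that
\begin{equation}
\label{eq:reduce}
\#\cS\le M(ch^{3n-3})
\end{equation}
for some constant $c$ and every nonempty set $\cS$ of positive solutions of
diameter at most $h$ in the maximum norm.

Permutations of the coordinates act bijectively on the positive solutions.
So does the classical involution $\sigma$ of Markoff and Hurwitz, which
replaces $y_1$ by
$$
y_1'=ay_2\ldots y_n-y_1=\frac{y_2^2+\ldots+y_n^2}{y_1}.
$$
Consider the images of $\cS$, under compositions of these maps, that have
diameter at most $h$. Choose one of them, and a point $\vec x$ in it, with
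$x_1+\ldots+x_n$ minimal. We call this image $\cS$ again, and we arrange
that $x_1\ge\ldots\ge x_n$. Since $x_1<ax_2^{n-1}$, the
bound~\eqref{eq:reduce} follows if $x_2\ll h^3$.

Let $A_1$ be a large constant and let $A_2$ be large in terms of $A_1$.
Suppose that $x_2>A_2h^3$. We show that $y_1'$ is constant on $\cS$ and that
$x_1'<x_1$. Then $\sigma(\cS)$ has diameter at most $h$, which contradicts
minimality.

Assume first that $x_1\ge A_1hx_2$. On the convex hull of $\cS$ we have
$y_1\ge x_1/2$, and $y_i\le2x_2$ for $i\ge2$. So the gradient of
$(y_2^2+\ldots+y_n^2)/y_1$ there is $O(x_2/x_1)$. The integer $y_1'$
therefore varies by $O(1/A_1)$ on $\cS$, and so is constant. Also
$x_1'\le nx_2^2/x_1<x_1$.

Now assume that $x_1<A_1hx_2$, and allow the constants to depend on $A_1$.
Put
$$
b(\vec y)=ay_3\ldots y_n,\qquad s(\vec y)=y_3^2+\ldots+y_n^2.
$$
By~\eqref{eq:MH} we have $b(\vec x)\le nx_1/x_2\ll h$. So on $\cS$ we have
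$y_i\ll h$ for $i\ge3$, and $s(\vec y)\ll h^2$. It follows that
$$
b(\vec y)=\frac{y_1}{y_2}+\frac{y_2}{y_1}+\frac{s(\vec y)}{y_1y_2}
=b(\vec x)+O(h^2/x_2).
$$
Thus $b(\vec y)$ is a constant integer $b\ge3$ on $\cS$. Write
$b=\lambda+\lambda^{-1}$, where $\lambda>2$ is irrational, and let
$$
Q(X,Y)=X^2-bXY+Y^2=(X-\lambda Y)(X-\lambda^{-1}Y).
$$
On $\cS$ we have $Q(y_1,y_2)=-s(\vec y)$ and
$y_1-\lambda^{-1}y_2\ge x_2/4$. Hence
\begin{equation}
\label{eq:approx}
y_1-\lambda y_2\ll h^2/x_2,\qquad\vec y\in\cS.
\end{equation}
Therefore the integer $Q(y_1-x_1,y_2-x_2)$ is $O(h^3/x_2)$, and so is zero.
As $\lambda$ is irrational, we get $y_1=x_1$ and $y_2=x_2$. So
$y_1'=bx_2-x_1$ is constant on $\cS$. By~\eqref{eq:approx} it equals
$\lambda^{-1}x_2+O(h^2/x_2)$, which is less than $x_1$. This completes the
proof.

\section{Comments}
\label{sec:comm}

Theorem~\ref{thm:degree} is sharp, up to $h^\eps$, whenever
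$L=Hh^d\le h^{n/2}$. Take $a=k_1=\ldots=k_n=1$ and $\fB=[h+1,2h]^n$. By the
pigeonhole principle there is an integer $b\ge h^n$ such that $\gg L$
integer points of $\fB$ have $P=x_1\ldots x_n\in[b,b+L)$. Since $L^2\le b$,
these points satisfy
$$
P-b=b\log(P/b)+O(1)=\sum_{i=1}^n\fl{b\log x_i}-\fl{b\log b}+O(1).
$$
Let $g(x)\in[0,L)$ be the residue of $\fl{b\log x}$ modulo $L$ for
$h<x\le2h$, and let $g(x)=0$ otherwise. Then $g$
satisfies~\eqref{eq:growth}. The integer $P-b-\sum_ig(x_i)$ is $O(L)$ and
lies in $O(1)$ classes modulo $L$. So it takes a single value $b'$ at
$\gg L$ points. These points solve~\eqref{eq:main} with $f_1=g+b+b'$ and
$f_2=\ldots=f_n=g$.

Theorem~\ref{thm:quad} is sharp, up to $h^\eps$, for every $n$. Indeed, all
points $(t,t,1,\ldots,1)$ lie on
$$
x_1^2+x_2^2+\sum_{i\ge3}(x_i^2-1)=2x_1\ldots x_n.
$$
Similarly, the hypersurface
$$
x_1^3+x_2^3+x_3^3+\sum_{i\ge4}(x_i^3-1)=3x_1\ldots x_n
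$$
contains the plane $x_1+x_2+x_3=0$, $x_4=\ldots=x_n=1$. These two examples
also show that the exponent $\rf{n/2}$ in the first assertion of
Theorem~\ref{thm:far} is optimal for $n=2,3,4$.

Lemma~\ref{lem:dim} is sharp for every $n$. Put
$p_j=\xi_1^j+\ldots+\xi_n^j$. The variety $p_1=\ldots=p_{\fl{n/2}}=0$ has
dimension $\rf{n/2}$, and on it Newton's identities give
$$
\prod_{i=1}^n(T+\xi_i)=T^n+\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\,p_jT^{n-j}.
$$
This is an identity of the form~\eqref{eq:identity} with $R=\C[T]$.

Two questions are not settled here. First, for polynomials of degree at most
$d$, where $d\ge3$, the best exponent valid for all $n$ lies between $2$ and
$d$, and we do not determine it. Any such exponent also applies to the Dwork
hypersurface in $d$ variables. Second, for $d>\rf{n/2}$ we have not proved
the bound of Theorem~\ref{thm:far} for hypercubes within distance $Hh^C$ of
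the origin. For these the variety $W$ in the proof may be a single point.

\end{document}
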